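\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Ga}{{\mathbf{G}}_{\rm{a}}}
\newcommand{\Gm}{{\mathbf{G}}_{\rm{m}}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ca}{\mathrm{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{THE NUMBER OF TRANSLATION-INVARIANT LINE BUNDLES ON A LINEAR ALGEBRAIC GROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}

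\begin{document}
\maketitle

\begin{abstract}
Rosengarten proved that a connected linear algebraic group over a global function field carries only finitely many translation-invariant line bundles. We estimate their number. Over any finitely generated extension of a perfect field, the logarithm of the order of the whole Picard group is $O(H^{\theta})$, where $H$ is the height of equations for the group and $\theta<1$ is explicit. We construct forms of $\Ga$ which show that the exponent is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected linear algebraic group over a field $k$. A line bundle $\mathscr{L}$ on $G$ is {\em translation-invariant} if its pullback along the multiplication $G\times G\to G$ is isomorphic to $\mathscr{L}\boxtimes\mathscr{L}$. Such bundles form a subgroup $\Ext^1(G,\Gm)\subset\Pic(G)$. For perfect $k$, all of $\Pic(G)$ is finite \cite{sansuc}. Rosengarten \cite[Thm.\,1.1]{ros} proved that $\Ext^1(G,\Gm)$ is finite when $k$ is a global function field, although it can be infinite over local function fields and imperfect separably closed fields \cite[Prop.\,5.9]{ros}. His proof rests on Tate duality and gives no estimate for the order. Here we supply an estimate with the best possible exponent. It applies to the larger group $\Pic(G)$, and to a larger class of fields.

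From now on, $k$ is a finitely generated transcendental extension of a perfect field $k_0$ of characteristic $p>0$. Elements of $k$ have a height $h$, defined at the end of this introduction. For the function field of a curve, $h(a)$ is the degree of the polar divisor of $a$. We say that $G$ has {\em size at most $(D,H)$}, where $H\ge1$, if it is isomorphic to a closed subgroup of ${\rm SL}_D$ cut out scheme-theoretically by polynomials of degree $\le D$ with coefficients of height $\le H$.

The exponent depends on the unipotent part of $G$. For $n,m\ge1$ and $\ba=(a_1,\dots,a_m)$, put
\[
U_{n,\ba}:=\{x=y^{p^n}+a_1x^p+\dots+a_mx^{p^m}\}\subset\Ga^2 .
\]
By a theorem of Russell \cite[Thm.\,2.1]{russell}, these are exactly the forms of $\Ga$. We say that $G$ has {\em type at most $(n,m)$} if there is a chain of smooth connected subgroups
\begin{equation}\label{series}
G_{k_s}=G_0\trianglerighteq G_1\trianglerighteq\dots\trianglerighteq G_l
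\end{equation}
such that $G_l$ is generated by tori and each $G_i/G_{i+1}$ is isomorphic to some $U_{n',\ba}$ with $n'\le n$ and $\ba\in k_s^m$. Every $G$ has such a chain for suitable $(n,m)$; see Lemma \ref{families}. Let $\lambda=\lambda_{n,m}$ be the positive solution of
\begin{equation}\label{lambda}
(p-1)p^{m-1}\left(\lambda^{-m}+\lambda^{-m-1}+\dots+\lambda^{-m-n+1}\right)=1,
\end{equation}
and set $\theta_{n,m}:=\log\lambda/\log p$. The left side of (\ref{lambda}) is at least $1$ at $\lambda=1$ and equals $1-p^{-n}$ at $\lambda=p$. Hence $0\le\theta_{n,m}<1$. Our main result is the following.

\begin{theorem}\label{upper}
For all $D,n,m\ge1$ there is a constant $c=c(k,D,n,m)$ such that every connected linear algebraic $k$-group $G$ of size at most $(D,H)$ and type at most $(n,m)$ satisfies
\[
\log|\Ext^1(G,\Gm)|\le\log|\Pic(G)|\le c\,H^{\theta_{n,m}}.
\]
\end{theorem}

The type can be bounded in terms of $p$ and $D$, so we also get a statement with no reference to the structure of $G$.

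\begin{corollary}\label{uniform}
For every $D$ there are $\theta=\theta(p,D)<1$ and $c=c(k,D)$ such that $\log|\Pic(G)|\le cH^{\theta}$ for every connected linear algebraic $k$-group $G$ of size at most $(D,H)$.
\end{corollary}

The exponent in Theorem \ref{upper} cannot be lowered for any $k$, $n$ or $m$, even if one only asks about $\Ext^1$ of one-dimensional groups.

\begin{theorem}\label{lower}
For all $n,m\ge1$ there is $c'>0$ with the following property. For every sufficiently large $H$ there is $\ba\in k^m$, with entries of height $\le H$, such that
\[
\log|\Ext^1(U_{n,\ba},\Gm)|\ge c'\,H^{\theta_{n,m}}/\log H.
\]
If $k$ contains $\overline{\F}_p$, then the same holds without the factor $1/\log H$.
\end{theorem}

These groups have type at most $(n,m)$ and size at most $(\max(3,p^n,p^m),H)$. So the two theorems determine the exponent of growth over every $k$, and the exact order of growth when $k\supset\overline{\F}_p$. Over other fields, including global function fields, the two bounds differ by a factor $\log H$, and we have not been able to close this gap. For example,
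\[
\theta_{1,m}=1+\frac{\log(1-1/p)}{m\log p},\qquad\text{and}\qquad \theta_{2,1}=\log_2\frac{1+\sqrt5}{2}\ \text{ when }p=2.
\]
The first formula shows that $\theta$ in Corollary \ref{uniform} cannot be chosen independently of $D$.

Let us compare this with earlier work. The group $\Pic(G)$ always has finite exponent \cite{rosaffine}; for forms of the affine line see also \cite{achet}. The class group of a normal scheme of finite type over $\mathbf{Z}$ is finitely generated, by a theorem of Roquette (see \cite{kahn}). Together these facts give the mere finiteness of $\Pic(G)$ over fields finitely generated over $\F_p$, and we claim no novelty for that. For function fields of curves, Overkamp and Suzuki \cite{os} construct finite type N\'eron models for the duals of connected wound unipotent groups, and they deduce a finiteness theorem for rational points over global fields. We know of no earlier estimate for the order of $\Ext^1(G,\Gm)$ or $\Pic(G)$ in terms of the height. In the opposite direction, Abramovich and Voloch \cite{av} used rotations of base-$p$ digits to find curves $x-ax^p=y^p$ with arbitrarily many rational points. Our proof of Theorem \ref{lower} adapts their idea.

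To prove Theorem \ref{upper}, we describe line bundles by logarithmic differentials, following Cartier and Samuel \cite{samuel}. Bounding poles confines these differentials to a space of dimension $O(H)$, which would give a linear estimate. The saving of a power comes from \S\ref{estimate}. There we show that the Cartier operator transports a restriction on the lowest base-$p$ digits of orders of vanishing to about $\log H$ different scales. This step uses the order sequences of St\"ohr and Voloch \cite{sv}.

\medskip
\noindent{\bf Notation and Conventions.} Linear algebraic groups are smooth and affine. We write $K_s$ and $\overline{K}$ for separable and algebraic closures of a field $K$, and $\Omega_K:=\Omega^1_{K/\F_p}$. The Cartier operator on closed $1$-forms is denoted $\Ca$; it is additive and satisfies $\Ca(f^p\eta)=f\,\Ca\eta$.

Fix a separating transcendence basis $t_1,\dots,t_q$ of $k/k_0$. Let $k_i\subset\overline{k}$ be the algebraic closure of $k_0(t_j:j\ne i)$, and put $K_i:=kk_i$. Then $K_i$ is a function field in one variable over $k_i$, with separating element $t_i$. The {\em height} $h(a)$ of $a\in k$ is the maximum over $i$ of the degree of the polar divisor of $a$ in $K_i/k_i$. For $k=k_0(t_1,\dots,t_q)$ it is the largest partial degree of $a$. Constants that depend on $k$ may depend on these choices.

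\section{Logarithmic differentials}\label{logforms}

In this section we restate the problem in terms of differential forms. Let $K$ be a separable algebraic extension of a finitely generated extension of a perfect field of characteristic $p$. All varieties $X$ will be smooth, affine and geometrically integral over $K$, with a base point $o\in X(K)$. For groups, $o$ is the identity.

Let $\ell$ be a prime. Consider the rational functions $g$ on $X$ that are regular at $o$, have $g(o)=1$, and have divisor divisible by $\ell$. Let $\Lambda_\ell(X)$ be the group of these functions modulo $\ell$th powers of functions taking the value $1$ at $o$. Call a global section $\eta$ of $\Omega^1_{X/\F_p}$ {\em logarithmic} if it is closed and $\Ca\eta=\eta$. We regard $K[X]\otimes_K\Omega_K\subset\Gamma(X,\Omega^1_{X/\F_p})$ as the space of $\Omega_K$-valued functions on $X$, and define
\[
V(X):=\{\eta\in K[X]\otimes_K\Omega_K \mid \eta\text{ is logarithmic and }\eta(o)=0\}.
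\]

\begin{lemma}\label{kummer}
\begin{itemize}
\item[(i)] The map $g\mapsto\calO(\ell^{-1}\dv g)$ is a surjection $\Lambda_\ell(X)\to\Pic(X)[\ell]$. Its kernel is the image of the units $u\in K[X]^\times$ with $u(o)=1$.
\item[(ii)] The map $\Lambda_\ell(X)\to\Lambda_\ell(X_{\overline K})$ is injective if $\ell\ne p$. If $\ell=p$, then $\dlog$ identifies its kernel with $V(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the definitions, since every divisor class has a representative avoiding $o$. Suppose that $\ell\ne p$ and that $g=g_1^\ell$ over $\overline K$ with $g_1(o)=1$. Then $g_1$ is separable over $K(X)$, so lies in $K_s(X)$. It is unique, hence Galois-invariant, so it lies in $K(X)$.

Now let $\ell=p$. By the Jacobson--Cartier theorem \cite[Thm.\,9.2.2]{gs}, $\dlog$ identifies $K(X)^\times/K(X)^{\times p}$ with the closed rational $1$-forms fixed by $\Ca$. The form $\dlog g$ is regular on $X$ exactly when $p$ divides $\dv g$. In that case we may change $g$ by a $p$th power to make it a unit at $o$, and then $o^*\dlog g=0$ exactly when $g(o)\in K^{\times p}$. So $\Lambda_p(X)$ is the group of logarithmic forms with $o^*\eta=0$. Such a form dies on $X_{\overline K}$ exactly when its image in $\Omega^1_{X/K}$ is zero, that is, when it lies in $K[X]\otimes_K\Omega_K$.
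\end{proof}

\begin{lemma}\label{functorial}
Let $f:Y\to X$ be a $K$-morphism.
\begin{itemize}
\item[(i)] If $\eta\in V(X)$, then $f^*\eta-\eta(f(o))\in V(Y)$.
\item[(ii)] Suppose that $f$ is smooth and surjective with $f(o)=o$. If $\eta\in K[X]\otimes_K\Omega_K$ and $f^*\eta\in V(Y)$, then $\eta\in V(X)$.
\item[(iii)] If $X$ is a split torus, then $V(X)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Pullback commutes with $d$ and $\Ca$, which gives (i). In (ii), $K(Y)/K(X)$ is separable, so pullback is also injective on $1$-forms and $2$-forms. In (iii), $\Pic(X)=0$, so $\Lambda_p(X)$ is the character group modulo $p$. It therefore injects into $\Lambda_p(X_{\overline K})$.
\end{proof}

If $\dim_K\Omega_K=1$, then $\Ca$ is defined on all of $\Omega_K$. For $\ba\in K^m$ we then put
\[
M_{n,\ba}(K):=\Big\{\omega\in\Omega_K \;\Big|\; \Ca^n\omega=0,\quad \omega=\sum_{j=1}^m\Ca^j(a_j\omega)\Big\}.
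\]
The next result is in the spirit of the isomorphism $\Ext^2(\Ga,\Gm)\simeq\Omega_K$ of \cite{rostate} and of the duality used in \cite{os}. We prove it directly.

\begin{proposition}\label{extformula}
Let $U=U_{n,\ba}$.
\begin{itemize}
\item[(i)] $\Ext^1(U,\Gm)$ is isomorphic to the group of additive functions in $V(U)$.
\item[(ii)] Suppose that $\dim_K\Omega_K=1$. Write functions on $U$ as polynomials in $x,y$ of degree $<p^n$ in $y$. Then taking the coefficient of $x$ maps the additive functions in $V(U)$ isomorphically onto $M_{n,\ba}(K)$.
\end{itemize}
\end{proposition}

\begin{proof}
Over $\overline K$, both $U$ and $U\times U$ become affine spaces. Lemma \ref{kummer} therefore gives isomorphisms $V(U)\simeq\Pic(U)[p]$ and $V(U\times U)\simeq\Pic(U\times U)[p]$, compatible with pullback along addition and the projections. So additive functions correspond to translation-invariant bundles. Every translation-invariant bundle is $p$-torsion, because $p$ kills $U$. This proves (i).

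The representation in (ii) is unique, and so is the analogous one on $U\times U$. Hence an additive function is represented by an additive polynomial
\[
\eta=\sum_{i\ge0}\alpha_ix^{p^i}+\sum_{i=0}^{n-1}\beta_iy^{p^i},\qquad\alpha_i,\beta_i\in\Omega_K.
\]
In $\Omega^1_{U/K}$ we have $dx=0$ and $dy\neq0$, so $\eta$ is closed if and only if $\beta_0=0$. Assume this, and put $\beta_n:=\alpha_0$ and $a_i:=0$ for $i>m$. Substituting the equation of $U$ in the term $\alpha_0x$ gives
\[
\Ca\eta=\sum_{i\ge1}\Ca(\alpha_i+a_i\alpha_0)\,x^{p^{i-1}}+\sum_{i=1}^{n}\Ca(\beta_i)\,y^{p^{i-1}}.
\]
Since $\alpha_i=0$ for large $i$, we find that $\Ca\eta=\eta$ if and only if
\[
\alpha_i=\sum_{j>i}\Ca^{j-i}(a_j\alpha_0)\quad(i\ge0),\qquad \beta_i=\Ca^{n-i}\alpha_0\quad(0\le i<n).
\]
The equations with $i=0$ say that $\alpha_0\in M_{n,\ba}(K)$. The others determine $\eta$ from $\alpha_0$.
\end{proof}

\section{Groups of bounded height}\label{height}

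Here we show that the forms in $V(G)$ lie in a space whose dimension is linear in the height. Fix one of the fields $K=K_i$, and write $\kappa=k_i$ and $t=t_i$. For $0\le a\le b$, let $B_{a,b}$ be the $\kappa$-span of the powers $t^{ep^a}$ with $0\le e<p^{b-a}$. Products of subspaces will mean the $\kappa$-span of the products of their elements. Thus $B_{a,b}B_{b,c}=B_{a,c}$.

\begin{proposition}\label{ambient}
There is $c_1=c_1(k,D)$ such that every connected linear algebraic $k$-group $G$ of size at most $(D,H)$ satisfies
\[
\dim_K K\cdot V(G_K)\le c_1,\qquad \dim_\kappa B_{0,s}\cdot V(G_K)\le c_1(H+p^s)\quad\text{for all }s\ge0.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{families}, $G$ is the fiber of one of finitely many groups $\mathscr{G}/R$ at a homomorphism $\sigma:R\to k$, where $\sigma$ sends a fixed set of generators of $R$ to elements of height $O(H)$. We use the data $x=(x_1,\dots,x_d)$, $\Delta$ and $(b_l)$ of Lemma \ref{families}(iii). Since $R[\mathscr{G}][1/\Delta]$ is \'etale over $R[x,1/\Delta]$, the $b_j^p$ also form a basis. Write $b_l=\sum_jQ_{lj}b_j^p$ with $Q_{lj}\in R[x,1/\Delta]$.

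Put $\delta:=1+\deg\Delta$. For a polynomial $u$ in $x$ and $1/\Delta$, let $\|u\|$ be the least integer $a\ge0$ such that $\Delta^au$ is a polynomial in $x$ of degree $\le a\delta$. The same condition then holds for every larger $a$, and $\|uu'\|\le\|u\|+\|u'\|$. Let $b:=\max\|Q_{lj}\|$, computed over $R$.

We first bound the poles along $G$. Let $\eta\in V(G_K)$, and write $\eta=\sum_l\eta_lb_l$ with $\eta_l\in K[x,1/\Delta]\otimes_K\Omega_K$. Then $\eta=\sum_j\xi_jb_j^p$, where $\xi_j=\sum_lQ_{lj}\eta_l$. As $\eta$ is logarithmic, each $\xi_j$ is closed and
\begin{equation}\label{fixed}
\eta_j=\Ca\xi_j.
\end{equation}
A closed element of $K[x]\otimes_K\Omega_K$ has the form $\sum_\beta\omega_\beta x^{p\beta}$, and $\Ca$ sends it to $\sum_\beta\Ca(\omega_\beta)x^\beta$. Since $\Delta^a\Ca\xi=\Ca(\Delta^{pa}\xi)$, it follows that $\|\Ca\xi\|\le\lceil\|\xi\|/p\rceil$. So $a_0:=\max\|\eta_l\|$ satisfies $a_0\le\lceil(a_0+b)/p\rceil$, whence $a_0\le a:=b+1$. Therefore
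\begin{equation}\label{expansion}
\eta=\sum_{l}\ \sum_{|\alpha|\le a\delta}\omega_{\alpha,l}\,\Delta^{-a}x^\alpha b_l,\qquad\omega_{\alpha,l}\in\Omega_K.
\end{equation}
This proves the first inequality.

Next we bound the poles of the vector $\boldsymbol\omega=(\omega_{\alpha,l})$ on the curve with function field $K$. Multiply (\ref{fixed}) by $\Delta^a$ and compare coefficients. Since $\Delta^{(p-1)a}Q_{lj}\in R[x]$, we obtain
\[
\boldsymbol\omega=\Ca(\sigma(\Gamma)\boldsymbol\omega)
\]
for a matrix $\Gamma$ over $R$ that depends only on the family. Let $v$ be a place of $K$. Let $\nu$ and $\gamma_v\ge0$ be the largest orders of pole at $v$ of the entries of $\boldsymbol\omega$ and of $\sigma(\Gamma)$, respectively. If $\nu\ge1$, then $\nu-1\le(\nu-1+\gamma_v)/p$, so $\nu\le1+\gamma_v$. Note that $\sum_v\gamma_v=O(H)$.

All but $O(H)$ places $v$ satisfy $\sigma(R)\subset\calO_v$. We claim that $\boldsymbol\omega$ is regular at such a place. Let $\pi$ be a uniformizer and write $\eta=\dlog g$. The scheme $\mathscr{G}_{\calO_v}$ is regular, and its special fiber $\dv\pi$ is integral. Hence there is an integer $j$ such that $p$ divides the divisor of $g\pi^{-j}$ on $\mathscr{G}_{\calO_v}$. Then $\eta-j\,d\pi/\pi$ is regular on $\mathscr{G}_{\calO_v}$. Restricting to the identity section shows that $p\mid j$, so $\eta$ itself is regular. By smoothness over $\calO_v$, this means that $\eta=\phi\,d\pi$ with $\phi\in\calO_v[\mathscr{G}]$. Since $\Delta$ has a unit coefficient, Gauss's lemma gives $K[x]\cap\calO_v[x,1/\Delta]=\calO_v[x]$. The claim follows.

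We have found an effective divisor $E$ of degree $O(H)$, independent of $\eta$, that bounds the poles of all the $\omega_{\alpha,l}$. The coefficients in (\ref{expansion}) of the elements of $B_{0,s}\cdot V(G_K)$ then have poles bounded by $E+p^s(t)_\infty$. The second inequality now follows from the Riemann--Roch theorem.
\end{proof}

\section{The Cartier equations}\label{estimate}

This section contains the estimate that produces the exponent $\theta_{n,m}$. Let $K$ be any function field in one variable over an algebraically closed field $\kappa$ of characteristic $p$, and let $t\in K$ be separating. Define $B_{a,b}$ as in \S\ref{height}. Dimensions are over $\kappa$ unless indicated otherwise. We begin by showing that a space killed by $\Ca^n$ must grow when it is multiplied by polynomials.

\begin{lemma}\label{digits}
If $X\subset\Omega_K$ is a finite-dimensional $\kappa$-subspace with $\Ca^nX=0$, then
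\[
\dim X\le\sum_{j=1}^n(p-1)p^{-j}\dim(B_{n-j,n}X).
\]
\end{lemma}

\begin{proof}
For a place $v$, let $E$ be the set of orders at $v$ of the nonzero elements of $X$. It has $\dim X$ elements. We use the following facts about linear systems \cite[Thm.\,1.5, Cor.\,1.9]{sv}. For all but finitely many $v$, the set $E$ is the generic order sequence of the system $X/dt$. This sequence consists of nonnegative integers, and if it contains $e$, then it contains every $e'$ with $\binom{e}{e'}\not\equiv0\pmod p$. By Lucas's theorem, $E$ is thus stable under decreasing base-$p$ digits.

Choose such a $v$ for which $\tau:=t-t(v)$ is a uniformizer. Since $\Ca^nX=0$, the expansion of an element of $X$ has no term $\tau^ed\tau$ with $e\equiv-1\pmod{p^n}$. So each $e\in E$ has a digit other than $p-1$ in one of the positions $0,\dots,n-1$.

Let $E_j\subset E$ consist of the elements whose digits in positions $n-j,\dots,n-1$ are zero. Consider those $e\in E$ whose highest digit other than $p-1$ among the positions $0,\dots,n-1$ is in position $n-j$. Replacing their digits in positions $n-j,\dots,n-1$ by zero maps them to $E_j$, with fibers of size at most $p-1$. Hence $|E|\le(p-1)\sum_j|E_j|$.

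Finally, $B_{n-j,n}$ contains $\tau^{ip^{n-j}}$ for $0\le i<p^j$. So $B_{n-j,n}X$ contains forms of the distinct orders $e+ip^{n-j}$ with $e\in E_j$, and its dimension is at least $p^j|E_j|$.
\end{proof}

\begin{proposition}\label{key}
Let $\ba\in K^m$, and let $M\subset M_{n,\ba}(K)$ be a finite subgroup. Suppose that $H\ge1$ and that $\dim(B_{0,s}M)\le c_1(H+p^s)$ for all $s\ge0$. Then
\[
\dim_{\F_p}M\le c_2c_1H^{\theta_{n,m}},
\]
where $c_2$ depends only on $p$, $n$ and $m$.
\end{proposition}

\begin{proof}
Put $A_s:=B_{0,s}\otimes_{\F_p}M$. On $\kappa[t]\otimes_{\F_p}M$, define semilinear maps
\[
\varphi(f\otimes\omega):=f^p\otimes\omega,\qquad\mu_i(f\otimes\omega):=f^{p^i}\omega\in\Omega_K\quad(i\ge0).
\]
Then $\mu_i\varphi=\mu_{i+1}$, and $t^e\varphi(A_s)\subset A_{s+1}$ for $0\le e<p$. The equations defining $M_{n,\ba}(K)$ give
\begin{equation}\label{recur}
\Ca^n\mu_n(\alpha)=0,\qquad\mu_i(\alpha)=\sum_{j=1}^m\Ca^j(a_j\mu_{i+j}(\alpha)).
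\end{equation}
In particular, if $m$ consecutive maps $\mu_i$ kill $\alpha$, then so do all the earlier ones.

For a finite-dimensional subspace $A$, let $\rk_{i,l}(A)$ be the codimension in $A$ of the common kernel of $\mu_i,\dots,\mu_l$. Put $T:=n+m-1$ and
\[
r_s:=\rk_{0,T}(A_s)=\rk_{n,T}(A_s).
\]
We will show that $r_0=\dim_{\F_p}M$, and that $r_s$ grows at least as fast as $(p/\lambda)^s$.

Let $Z\subset A_0=\kappa\otimes_{\F_p}M$ be the common kernel of $\mu_0,\dots,\mu_T$. By (\ref{recur}), $\varphi^{-1}(Z)\subset Z$, and equality holds by dimension. The reduced echelon basis of $Z$ with respect to an $\F_p$-basis of $M$ is then fixed by $\varphi$, so it lies in $1\otimes M$. But $\mu_0$ is injective on $1\otimes M$. Hence $Z=0$ and $r_0=\dim_{\F_p}M$.

The main step is the inequality
\begin{equation}\label{growth}
r_s\le\sum_{j=1}^n(p-1)p^{-j}\,r_{s+m-1+j}.
\end{equation}
To prove it, define for $0\le i\le l$
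\[
X_s^{i,l}:=\mu_i(A_s\cap\ker\mu_{i+1}\cap\dots\cap\ker\mu_l),
\]
so that $\rk_{i,l}(A_s)=\sum_{i'=i}^l\dim X_s^{i',l}$. The identity $\mu_{j-1}(t^e\varphi\alpha)=t^{ep^{j-1}}\mu_j(\alpha)$ shows that
\begin{equation}\label{inclusion}
B_{i-1,i}X_s^{i,l}\subset X_{s+1}^{i-1,l-1}\qquad(1\le i\le l).
\end{equation}
For $1\le l\le T$ we also have
\begin{align}
\sum_{i=1}^l\big(\dim X_{s+1}^{i-1,l-1}-\dim X_s^{i,l}\big)&=\rk_{0,l-1}(A_{s+1})-\rk_{0,l-1}(\varphi A_s)\notag\\
&\le\rk_{0,T}(A_{s+1})-\rk_{0,T}(\varphi A_s)\ \le\ r_{s+1}-r_s.\label{increments}
\end{align}
For the first inequality, note that each difference of ranks is the dimension of $A_{s+1}$ modulo the sum of $\varphi A_s$ and a common kernel, and that this kernel shrinks as more maps are imposed. The second holds because $\rk_{0,T}(\varphi A_s)=\rk_{1,T+1}(A_s)=\rk_{0,T+1}(A_s)\ge r_s$, by (\ref{recur}).

Now fix $s$. For $n\le i\le T$ and $0\le u\le T$, put
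\[
y_i(u):=\dim X_{s+u}^{i-u,T-u}\ \text{ if }u\le i,\qquad y_i(u):=y_i(i)\ \text{ if }u>i.
\]
By (\ref{inclusion}), each $y_i$ is nondecreasing, and every term on the left of (\ref{increments}) is nonnegative. Applying (\ref{increments}) with $s+u$ in place of $s$ and with $l=T-u$ therefore gives
\[
\sum_{i=n}^T\big(y_i(u+1)-y_i(u)\big)\le r_{s+u+1}-r_{s+u}\qquad(0\le u<T).
\]
Since $\sum_iy_i(0)=r_s$, we conclude that $\sum_iy_i(u)\le r_{s+u}$ for $0\le u\le T$.

The space $X:=X_{s+i-n}^{n,T-i+n}$ has dimension $y_i(i-n)$, and it is killed by $\Ca^n$ because of (\ref{recur}). Applying (\ref{inclusion}) $j$ times gives $\dim(B_{n-j,n}X)\le y_i(i-n+j)$ for $1\le j\le n$. As $i-n\le m-1$, Lemma \ref{digits} yields
\[
y_i(0)\le y_i(i-n)\le\sum_{j=1}^n(p-1)p^{-j}\,y_i(m-1+j).
\]
Summing over $i$ proves (\ref{growth}).

Put $w_j:=(p-1)p^{m-1}\lambda^{-(m-1+j)}$, so that $\sum_{j=1}^nw_j=1$ by (\ref{lambda}). In terms of $\tilde r_s:=(\lambda/p)^sr_s$, inequality (\ref{growth}) reads $\tilde r_s\le\sum_jw_j\tilde r_{s+m-1+j}$. So for every $s$ there is an $s'$ with $s<s'\le s+T$ and $\tilde r_s\le\tilde r_{s'}$. Starting from $0$, we reach an $s$ with $H\le p^s\le p^TH$ and $r_0\le\tilde r_s$. Since $\mu_i(A_s)\subset B_{0,s+T}M$ for $i\le T$, the hypothesis gives
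\[
r_0\le(\lambda/p)^s\,(T+1)\,c_1(H+p^{s+T})\le2(T+1)p^Tc_1\lambda^s\le2(T+1)p^{2T}c_1H^{\theta_{n,m}}.\qedhere
\]
\end{proof}

\section{The order of $\Pic(G)$}\label{proof}

We now prove Theorem \ref{upper}. Proposition \ref{key} assumes nothing about the heights of the $a_j$, and its constant does not depend on the field. This allows us to use the chain (\ref{series}) even though we have no control over its field of definition.

\begin{lemma}\label{devissage}
Let $G$ have type at most $(n,m)$, let $K=K_i$, and let $W\subset V(G_K)$ be a nonzero finite subgroup. Then there are a finite separable extension $K'/K$, a vector $\ba\in K'^m$, and a nonzero $K$-linear map $\psi:K\cdot W\to\Omega_{K'}$ with $\psi(W)\subset M_{n,\ba}(K')$.
\end{lemma}

\begin{proof}
We work over $K_s\supset k_s$, where rational points are dense in smooth varieties, and we extend the chain (\ref{series}) to this field. Let $\eta\in W$ and $g\in G(K_s)$. For any torus $S\subset G_l$, the function $z\mapsto\eta(gz)-\eta(g)$ lies in $V(S)=0$, by Lemma \ref{functorial}. So $\eta$ is invariant under right translation by all tori of $G_l$, hence by $G_l$. On the other hand, a nonzero $\eta$ is not invariant under $G_0$, since it vanishes at the identity.

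Thus there is an index $j$ such that all of $W$ is right-invariant under $G_{j+1}$, but not all of $W$ is right-invariant under $G_j$. Put $U:=G_j/G_{j+1}\simeq U_{n',\ba}$, where $n'\le n$. For a suitable $g\in G(K_s)$, the rule
\[
\eta\longmapsto\big(z\mapsto\eta(gz)-\eta(g)\big)\qquad(z\in G_j)
\]
defines a nonzero $K$-linear map $\psi_0:K\cdot W\to K_s[U]\otimes_{K_s}\Omega_{K_s}$. By Lemma \ref{functorial}, $\psi_0(W)\subset V(U)$.

For $u\in U(K_s)$, define $(\partial_u\eta)(z):=\eta(z+u)-\eta(z)-\eta(u)$. The operator $\partial_u$ is linear and preserves $V(U)$. It lowers the degree of any nonconstant function, viewed as a polynomial on $U_{\overline K}\simeq\Ga$. If $\psi_0(W)$ contains a function that is not additive, then $\partial_u\psi_0\ne0$ for some $u$, and we replace $\psi_0$ by $\partial_u\psi_0$. After finitely many steps, $\psi_0$ is still nonzero and $\psi_0(W)$ consists of additive functions.

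Let $\psi$ be $\psi_0$ followed by the map that takes the coefficient of $x$. By Proposition \ref{extformula}(ii), $\psi\ne0$ and $\psi(W)\subset M_{n',\ba}(K_s)\subset M_{n,\ba}(K_s)$. The vector $\ba$ and the finite set $\psi(W)$ are defined over some finite separable extension $K'/K$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{upper}$]
Let $K=K_i$, and let $W\subset V(G_K)$ be a nonzero finite subgroup. Choose $\psi$ as in Lemma \ref{devissage}. Since $\psi$ is $K$-linear, Proposition \ref{ambient} gives
\[
\dim_{k_i}B_{0,s}\psi(W)\le\dim_{k_i}B_{0,s}W\le c_1(H+p^s).
\]
Proposition \ref{key}, applied over $K'$, shows that $\dim_{\F_p}\psi(W)\le c_2c_1H^{\theta_{n,m}}$. The group $W\cap\ker\psi$ spans a smaller $K$-vector space than $W$ does, and $\dim_KK\cdot W\le c_1$. By induction on this dimension, $\dim_{\F_p}W\le c_2c_1^2H^{\theta_{n,m}}$. As $W$ was arbitrary, the same bound holds for $V(G_K)$.

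The forms $dt_1,\dots,dt_q$ are a basis of $\Omega_k$. In $\Omega_{K_i}$, the form $dt_i$ is a basis and the others vanish. Hence $V(G)\to\prod_iV(G_{K_i})$ is injective, and
\[
\dim_{\F_p}V(G)\le qc_2c_1^2H^{\theta_{n,m}}.
\]

By Lemma \ref{families}(ii), an integer $N_0=N_0(p,D)$ kills $\Pic(G)$ and bounds $|\Pic(G_{\overline k})|$. By Rosenlicht's unit theorem, the units on $G_{\overline k}$ with value $1$ at the identity are the characters, which form a lattice of rank at most $\dim G$. So Lemma \ref{kummer} gives
\[
|\Pic(G)[\ell]|\le\ell^{\dim G}N_0\quad(\ell\ne p),\qquad|\Pic(G)[p]|\le p^{\dim G}N_0\,|V(G)|.
\]
Since $|\Pic(G)|\le\prod_{\ell\mid N_0}|\Pic(G)[\ell]|^{{\rm ord}_\ell(N_0)}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{uniform}$]
Combine Theorem \ref{upper} with Lemma \ref{families}(i).
\end{proof}

\begin{remark}
Suppose that the regular compactification of $U=U_{n,\ba}$ has positive genus. Then $u\mapsto\calO([u])$ embeds $U(k)$ in $\Pic(U)$ \cite[Lem.\,5.11]{ros}. So if the $a_j$ have height at most $H$, then $\log|U(k)|=O(H^{\theta_{n,m}})$. In particular, this bounds the number of points on the curves of \cite{av}, with exponent $\log(p-1)/\log p$.
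\end{remark}

\section{Forms of $\Ga$ with many extensions}\label{examples}

In this section we construct the groups that attain the exponent $\theta_{n,m}$. The Cartier equations will act on monomials by rotating the digits of their exponents. We keep the notation $T=n+m-1$ and $w_j=(p-1)p^{m-1}\lambda^{-(m-1+j)}$.

\begin{proof}[Proof of Theorem $\ref{lower}$]
Put $t:=t_1$. Let $\F:=\overline{\F}_p$ if $k$ contains this field, and $\F:=\F_p$ otherwise. For an integer $N\ge T$, define
\[
a:=\sum_{0<w<p^m,\ p\nmid w}t^{w(p^N-1)},\qquad U:=\{x=y^{p^n}+x^p+ax^{p^m}\}.
\]
Then $U=U_{n,\ba}$ for a vector $\ba\in\F_p[t]^m$ whose entries have height $O(p^N)$. The group $M:=M_{n,\ba}(\F(t))$ consists of the forms killed by $\Ca^n$ and fixed by
\[
L(\omega):=\Ca\omega+\Ca^m(a\omega).
\]
Since $dt\ne0$ in $\Omega_k$, the map $V(U_{\F(t)})\to V(U_k)$ is injective. So $M$ embeds in $\Ext^1(U_k,\Gm)$, by Proposition \ref{extformula}.

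Identify each integer $0\le e<p^N$ with its word of $N$ digits in base $p$, read from the least significant digit. A {\em short block} is a single digit $0$. A {\em long block} is a string of $m$ digits whose first digit is nonzero. A word is a concatenation of blocks in at most one way. Let $\Sigma_N$ be the set of $e$ that are concatenations of blocks in which no $n$ cyclically consecutive blocks are short. Moving the first block to the end defines a permutation $\rho$ of $\Sigma_N$, whose orbits have at most $N$ elements.

Write $[e]:=t^e\,dt/t$. Then $\Ca[e]=[e/p]$ if $p\mid e$, and $\Ca[e]=0$ otherwise. An element $e\in\Sigma_N$ begins with at most $n-1$ zeros, so $\Ca^n[e]=0$. We claim that
\begin{equation}\label{rotate}
L(\gamma[e])=\gamma^{1/p^j}[\rho e]\qquad(\gamma\in\F,\ e\in\Sigma_N),
\end{equation}
where $j$ is the length of the first block of $e$. Indeed, $\Ca^m(t^{w(p^N-1)}[e])$ vanishes unless $w\equiv e\pmod{p^m}$. If the first block is short, then only $\Ca[e]=[e/p]$ contributes to $L[e]$. If it is long, with value $w$, then the only contribution is $[(e-w)/p^m+wp^{N-m}]$. This proves (\ref{rotate}).

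Suppose that the orbit of $e$ has $b$ elements, and let $N'\ge b$ be the total length of the first $b$ blocks of $e$. By (\ref{rotate}), the form $\sum_{i=0}^{b-1}L^i(\gamma[e])$ lies in $M$ for every $\gamma\in\F\cap\F_{p^{N'}}$. Different orbits involve different monomials. Therefore
\[
\dim_{\F_p}M\ge|\Sigma_N|/N,\qquad\text{and}\qquad\dim_{\F_p}M\ge|\Sigma_N|\ \text{ if }\F=\overline{\F}_p.
\]

It remains to estimate $|\Sigma_N|$. For $1\le j\le n$, there are $(p-1)p^{m-1}$ strings made of $j-1$ short blocks followed by a long one, and each has length $m-1+j$. Let $u_N$ be the number of concatenations of such strings with total length $N$. They all lie in $\Sigma_N$. Consider the random walk from $0$ that takes a step of length $m-1+j$ with probability $w_j$. It visits $N$ with probability $u_N\lambda^{-N}$. Its steps have length at most $T$, so it visits one of any $T$ consecutive positive integers. Hence among any $T$ consecutive integers $N\ge T$ there is one with $|\Sigma_N|\ge\lambda^N/T$.

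Given a large $H$, we may thus choose such an $N$ so that the entries of $\ba$ have height at most $H$ and $p^N$ is at least a fixed positive multiple of $H$. Since $\lambda^N=(p^N)^{\theta_{n,m}}$, both assertions follow.
\end{proof}

\begin{remark}
The groups above are the pullbacks of a single group $U_0$ over $\F_p(z)$ along the maps $z=t^{p^N-1}$. When $\theta_{n,m}>0$, it follows that $\Ext^1(U_0,\Gm)$ becomes infinite over $\bigcup_{p\nmid d}\F_p(z^{1/d})$. So finiteness can fail over a tamely ramified algebraic extension of a global function field.
\end{remark}

\appendix

\section{Families of groups}

We record here the uniformity statements used above. They all come from spreading out.

\begin{lemma}\label{families}
Fix $D$. There are finitely many finitely generated $\F_p$-domains $R$, each with a fixed finite set of generators and a smooth affine $R$-group $\mathscr{G}$ with connected fibers, and there are integers $n_0,m_0,N_0,c_0$, such that the following holds. Every connected linear algebraic $k$-group $G$ of size at most $(D,H)$ is the fiber of one of the $\mathscr{G}$ at a homomorphism $\sigma:R\to k$ that sends the generators to elements of height $\le c_0H$. Moreover:
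\begin{itemize}
\item[(i)] $G$ has type at most $(n_0,m_0)$.
\item[(ii)] $N_0$ kills $\Pic(G)$, and $|\Pic(G_{\overline k})|\le N_0$.
\item[(iii)] For each $\mathscr{G}$ there are algebraically independent elements $x_1,\dots,x_d\in R[\mathscr{G}]$, and a polynomial $\Delta\in R[x]$ with a unit coefficient, such that $R[\mathscr{G}][1/\Delta]$ is \'etale and free over $R[x,1/\Delta]$ with a finite nonempty basis $(b_l)$.
\end{itemize}
All these data depend only on $p$ and $D$.
\end{lemma}

\begin{proof}
After discarding linearly dependent equations, $G$ is defined by a bounded number of polynomials of degree $\le D$. It is therefore a fiber of the universal such subscheme of ${\rm SL}_D$, over an affine space ${\rm Spec}\,\F_p[z_1,\dots,z_J]$, at a $k$-point whose coordinates have height $\le H$. The locus where the fiber is a smooth geometrically connected subgroup is constructible \cite[\S9, \S17.7]{ega}.

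We cover this locus, by Noetherian induction, with finitely many integral schemes ${\rm Spec}\,R$, where $R=(\F_p[z]/\mathfrak{p})[1/f]$. As generators we take the $z_j$ and $1/f$. The assertion about heights then holds, because $h(1/a)=h(a)$. In the induction we may invert any further nonzero element of $R$. So it suffices to find suitable data on the generic fiber $\mathscr{G}_F$, where $F={\rm Frac}(R)$, and to spread them out. In particular, we may assume that $\mathscr{G}$ is a smooth $R$-group with connected fibers.

(i) The subgroup of $\mathscr{G}_F$ generated by tori is normal, with unipotent quotient \cite[Prop.\,A.2.11]{cgp}. That quotient has a filtration by forms of $\Ga$ \cite[proof of Prop.\,4.1]{ros}, and each of these is some $U_{n,\ba}$ \cite[Thm.\,2.1]{russell}. This gives a chain (\ref{series}) over $F$. Its last term is dominated, via multiplication, by a product of finitely many of its tori. The subgroups, the smooth surjections onto the groups $U_{n,\ba}$, the tori and the dominance all spread out.

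(ii) The variety $\mathscr{G}_{\overline F}$ is rational and has finite Picard group. So it has a dense affine open subset isomorphic to an open subset of affine space. The complement is a union of prime divisors $Z_1,\dots,Z_u$, and there is an integer $N_1\ge1$ such that every $N_1Z_i$ is principal. After shrinking ${\rm Spec}\,R$, these data spread out over a finite free $R$-algebra $R'$, of rank $N_2$ say, in such a way that the $Z_i$ have geometrically integral fibers. For any field-valued point of $R'$, the Picard group of the fiber is then generated by $u$ elements killed by $N_1$. The point $\sigma$ lifts to $R'$ over an extension of $k$ of degree at most $N_2$. Hence $|\Pic(G_{\overline k})|\le N_1^u$, and taking norms shows that $N_1\cdot N_2!$ kills $\Pic(G)$.

(iii) Choose a separating transcendence basis $x_1,\dots,x_d\in R[\mathscr{G}]$ of $F(\mathscr{G})/F$. Then $R[\mathscr{G}]\otimes_{R[x]}F(x)=F(\mathscr{G})$ is a finite separable extension of $F(x)$. So $R[\mathscr{G}][1/\Delta]$ is \'etale and finite free over $R[x,1/\Delta]$ for some nonzero $\Delta\in R[x]$. Finally, invert a nonzero coefficient of $\Delta$.
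\end{proof}

\end{document}
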